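\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}

\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\nn}{{\mathfrak{n}}}
\newcommand{\pp}{{\mathfrak{p}}}
\newcommand{\qq}{{\mathfrak{q}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Nash problem for surfaces via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the bijectivity of the Nash map for surfaces over an algebraically closed field of characteristic $0$.
\end{abstract}

\maketitle

\section{Introduction}

Nash~\cite{Na} observed that, in characteristic $0$, the arcs centred at the singular locus of a variety form finitely many irreducible families. Each family singles out a component of the preimage of the singular locus in a resolution. This component is essential, which means that it has a counterpart in every other resolution. The resulting map from families of arcs to essential components is injective, and Nash asked whether it is surjective for surfaces. We refer to~\cite{IK} and~\cite{dF2} for background.

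Surjectivity fails in every dimension greater than two (see \cite{IK}, \cite{dF1}, \cite{JK}). For surfaces it was first checked class by class, for instance for quotient singularities in~\cite{Pe}. The general case was settled by J.~Fern\'andez de Bobadilla and M.~Pe Pereira~\cite{BP}. In this paper we give a new proof of their result:\\

\noindent\textbf{Main Theorem.}
{\em Let $X$ be a surface, not necessarily normal or irreducible, over an algebraically closed field of characteristic $0$. Then the Nash map of $X$ is bijective.}\\

Like the earlier proofs, ours follows the proposal of M.~Lejeune-Jalabert~\cite{Le} to study wedges, that is, one-parameter families of arcs. By the curve selection lemma of A.~Reguera~\cite{Re}, a failure of surjectivity produces a wedge which does not lift to the minimal resolution. In~\cite{BP} this wedge is replaced by a convergent complex one, using the specialization and approximation results of~\cite{Bo}, and is then excluded by Euler characteristic estimates. T.~de Fernex and R.~Docampo~\cite{dFD} found an algebraic proof, which applies to terminal valuations in any dimension. They resolve the indeterminacy of the wedge, contract some of the resulting curves, and compare two relative canonical divisors by means of the negativity lemma and a ramification formula. Their proof is presented for surfaces in \cite[Section~5]{dF2} and \cite[Section~7]{BP2}. It is the simplest one known to us, and the closest to ours.

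Here the wedge is never specialized, approximated or blown up: we lift it by solving a first order linear differential equation. We do not assume the curve selection lemma either, since the case we need has a short direct proof. Beyond the definition of the Nash map and the existence of the minimal resolution, only standard commutative algebra and basic properties of ample divisors are used.

The argument runs as follows. Let $C$ be an exceptional curve of the minimal resolution $Y$, and consider a wedge over a field $K$ whose special arc is the generic arc through $C$. A function $f$ on $Y$, regular at the generic point of $C$, pulls back to a series $\sum f_i(t)s^i$ in which $f_0$ has no pole. We must show that no $f_i$ has a pole. Besides $\partial_t$ and $\partial_s$ there is a third derivation $D$, coming from $K$, which moves the centre of the arc along $C$. Since $Y$ has dimension two, there is a relation
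$$\partial_sf=\lambda\,\partial_tf+\mu\,Df$$
with $\lambda$ and $\mu$ independent of $f$. Minimality provides an $m$-canonical form which vanishes to order less than $m$ along $C$. Evaluating it on pairs of these derivations shows that $\lambda$ and $\mu$ are power series. The relation then computes all the $f_i$ from $f_0$ without introducing poles.

The idea of exploiting the nefness of the canonical divisor through the Jacobian of a wedge comes from~\cite{dFD}, where differentials of the field $K$ also appear in the higher dimensional case. The statement that such wedges lift (Proposition~\ref{lifting}) is known from \cite{BP} and~\cite{dFD}; our contribution is its proof, whose last step is the classical Cauchy--Kovalevskaya recursion. The statements of Section~\ref{sec:wedges} are known as well. The finite generation in Lemma~\ref{finite} is due to Reguera~\cite{Re} for the reduced arc space, building on~\cite{DL}, and to C.~Chiu, de Fernex and Docampo~\cite{CdFD} in general. The deduction of Proposition~\ref{selection} from it follows~\cite{Re}.

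Non-normal surfaces need one further observation, which is made in the last Section.

\section{Preliminaries}

\subsection{}\label{res}
Let $k$ be an algebraically closed field of characteristic $0$. All rings, homomorphisms and derivations are taken over $k$. A surface $X$ is a reduced separated scheme of finite type and of pure dimension $2$. We denote its singular locus by $\Sigma$, and by
$$\pi:Y\to X$$
the minimal resolution of its normalization, composed with the normalization map. The morphism $\pi$ is projective, and it is an isomorphism over $X\setminus\Sigma$. An irreducible curve $E$ contracted by $\pi$ has $E^2<0$, and minimality excludes the case $p_a(E)=0$, $E^2=-1$. So adjunction gives
\begin{equation}\label{nef}
K_Y\cdot E=2p_a(E)-2-E^2\geq 0.
\end{equation}

\subsection{}\label{arcs}
An \emph{arc} over a field $K$ is a morphism $\Spec K[[t]]\to X$. Its \emph{centre} is the image of the closed point. Arcs are the field-valued points of the arc space $X_\infty$. If $X=\Spec R$, then $X_\infty=\Spec R_\infty$, where
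\begin{equation}\label{functor}
\Hom(R_\infty,A)=\Hom(R,A[[t]])
\end{equation}
for every ring $A$.

Let $C$ be an irreducible component of $\pi^{-1}(\Sigma)$, with its reduced structure and generic point $\eta_C$. Since $Y$ is smooth, $Y_\infty$ is locally the product of $Y$ with an infinite dimensional affine space. Hence the scheme $Y_\infty\times_YC$ of arcs centred on $C$ is integral. Let $L$ be its function field and
$$\tilde\gamma_C:\Spec L[[t]]\to Y$$
its generic point. This arc is centred at $\eta_C$, and by Taylor's formula
\begin{equation}\label{order}
\ord_t(\tilde\gamma_C^*f)=\ord_C(f)\qquad\text{for all }f\in\calO_{Y,\eta_C},
\end{equation}
where $\ord_C$ is the order function of this regular local ring. In particular $\tilde\gamma_C^*$ is injective. We put $\gamma_C=\pi\circ\tilde\gamma_C$ and write $N_C$ for the closure of $\gamma_C$ in $X_\infty$. The set $N_C$ contains the image of every arc centred on $C$.

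\subsection{}\label{nashmap}
We recall the construction of the Nash map (\cite{Na}, \cite[Section~2]{IK}). An arc which is not contained in $\Sigma$ lifts uniquely to $Y$, by the valuative criterion of properness. In particular the sets $N_C$ are pairwise distinct. An arc $\gamma(t)$ contained in $\Sigma$ is a specialization of the arc $\gamma(t+s)$ over $K((s))$. The latter is constant or is centred at the generic point of a curve of $\Sigma$, so by Hensel's lemma it lifts after a field extension.

Thus the space of arcs centred on $\Sigma$ is the union of the $N_C$, and its irreducible components are the maximal ones among them. Nash showed that $C$ is essential whenever $N_C$ is maximal, and the Nash map is the injection $N_C\mapsto C$.

\begin{definition}
An {\em adjacency} is an inclusion $N_C\subset N_{C'}$, where $C$ and $C'$ are different irreducible components of $\pi^{-1}(\Sigma)$.
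\end{definition}

If there are no adjacencies, then every component of $\pi^{-1}(\Sigma)$ is in the image of the Nash map, which is therefore bijective. An adjacency says that $\gamma_C$ is a specialization of $\gamma_{C'}$, so it persists when $X$ is replaced by an open neighbourhood of $\pi(\eta_C)$. We may therefore assume for the rest of the paper that $X=\Spec R$ is affine.

\subsection{}\label{chart}
Fix a component $C$ and an irreducible affine open neighbourhood $U=\Spec B$ of $\eta_C$ in $Y$. Let $I\subset B$ be the ideal of $C$ and $F$ the fraction field of $B$. The morphism $\pi$ identifies $U\setminus\pi^{-1}(\Sigma)$ with an open subset of $X$. Choose $g\in R$ such that $\{g\neq 0\}$ is non-empty and contained in that subset. Then
$$B\subset B_g=R_g.$$

\begin{definition}
A {\em wedge} over a field $K$ is a morphism $\alpha:\Spec K[[t,s]]\to X$. Its {\em special arc} is obtained by setting $s=0$, and its {\em generic arc} is the induced morphism $\Spec K((s))[[t]]\to X$. The wedge is {\em centred at} $\gamma_C$ if $K$ is an extension of $L$ and the special arc is $\gamma_C$ with scalars extended to $K$. It {\em lifts} if it factors through $\pi$.
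\end{definition}

\section{Wedges and adjacencies}\label{sec:wedges}

\subsection{}
Let $(A,\mm)$ be the local ring of $X_\infty$ at $\gamma_C$. Its residue field is a subfield of $L$. The ring $A$ need not be Noetherian. However, finitely many equations are enough to force an arc near $\gamma_C$ to lift through $C$, and this gives the following.

\begin{lema}[\cite{Re}, \cite{CdFD}]\label{finite}
The ideal $\mm$ is finitely generated, and $A/\mm=L$.
\end{lema}
\begin{proof}
After replacing $g$ by a power, we can choose finitely many elements $p_i,q_j\in R$ such that the $p_i/g$ generate the $R$-algebra $B$ and the $q_j/g$ generate the ideal $I$. Put $d=\ord_C(g)$. Let $\tau:R\to A[[t]]$ correspond by~(\ref{functor}) to the localization $R_\infty\to A$. Its reduction modulo $\mm$ is $\gamma_C^*$. Let $J\subset A$ be the ideal generated by
\begin{itemize}
\item the coefficients of degree $<d$ of $\tau(g)$ and of all the $\tau(p_i)$,
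\item the coefficients of degree $\leq d$ of all the $\tau(q_j)$.
\end{itemize}
By~(\ref{order}) we have $J\subset\mm$, and the coefficient of $t^d$ in $\tau(g)$ is a unit. We will show that $J=\mm$.

In $(A/J)[[t]]$ the series $\tau(g)$ is $t^d$ times a unit. So $\tau$ induces a homomorphism $R_g\to(A/J)[[t]][t^{-1}]$. By the choice of $J$, it sends $B$ into $(A/J)[[t]]$ and $I$ into $t(A/J)[[t]]$. By~(\ref{functor}) applied to $B$, this amounts to a homomorphism
$$\varphi:T\to A/J,$$
where $T=B_\infty/IB_\infty$ is the coordinate ring of the scheme of arcs in $U$ centred on $C$. By construction the composition $R_\infty\to T\to A/J$ is the natural map.

The ring $T$ is a domain with fraction field $L$. The composition $T\to A/J\to A/\mm\subset L$ is the inclusion, because the two corresponding homomorphisms $B\to L[[t]]$ agree on $R$, and $B\subset R_g$. Hence $\varphi$ sends non-zero elements to units, and it extends to $L\to A/J$. The image of this extension is a subfield which contains the image of $R_\infty$. As $A$ is a localization of $R_\infty$, this subfield is all of $A/J$. Therefore $J=\mm$ and $A/\mm=L$.
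\end{proof}

\subsection{}
We use the following standard fact \cite[Tags 05GG and 05GH]{St}. If the maximal ideal $\nn$ of a local ring $A'$ is finitely generated, then the completion $\widehat{A'}$ is a complete Noetherian local ring with maximal ideal $\nn\widehat{A'}$, and $\widehat{A'}/\nn^i\widehat{A'}=A'/\nn^i$ for all $i$.

\begin{prop}[\cite{Re}]\label{selection}
If every wedge centred at $\gamma_C$ lifts, then there is no adjacency $N_C\subset N_{C'}$.
\end{prop}
\begin{proof}
Suppose that there is one. Then $\gamma_{C'}$ defines a prime ideal $\qq\subsetneq\mm$ of $A$. The maximal ideal $\nn$ of the domain $A'=A/\qq$ is non-zero, and it is finitely generated by Lemma~\ref{finite}. Nakayama's lemma gives $\nn^i\neq\nn^{i+1}$ for all $i$, so the Noetherian ring $\widehat{A'}$ has positive dimension. Choose a quotient of $\widehat{A'}$ which is a one-dimensional domain. Its normalization is a complete discrete valuation ring, which by Cohen's theorem is isomorphic over $k$ to some $K[[s]]$. We obtain a local homomorphism
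$$\psi:A\to K[[s]]\qquad\text{with}\qquad\qq\subset\ker\psi\subsetneq\mm.$$
The last inclusion is strict because $\mm$ generates the maximal ideal of $\widehat{A'}$.

By~(\ref{functor}), $\psi$ defines a wedge $\alpha$ centred at $\gamma_C$. Its generic arc lies over the point $\ker\psi$ of $X_\infty$, which belongs to $N_{C'}$ but not to $N_C$. Let $\tilde\alpha$ be a lifting of $\alpha$. By uniqueness of liftings of arcs, its special arc is $\tilde\gamma_C$. So the centre of the generic arc of $\tilde\alpha$ is a point of $\pi^{-1}(\Sigma)$ which specializes to $\eta_C$. Since $C$ is an irreducible component of $\pi^{-1}(\Sigma)$, this point is $\eta_C$. Hence the generic arc of $\alpha$ belongs to $N_C$, a contradiction.
\end{proof}

\section{Pluricanonical forms and derivations}\label{sec:forms}

\subsection{A form of small vanishing order}
The next lemma is the only place where the minimality of the resolution is needed.

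\begin{lema}\label{form}
If $C$ is a curve, there are an integer $m\geq 1$ and a form $\omega\in H^0(Y,mK_Y)$ such that $\ord_C(\omega)<m$.
\end{lema}
\begin{proof}
We work on the connected component of $Y$ which contains $C$, and take $\omega=0$ on the others. Let $H$ be an ample divisor. The coherent sheaf $\pi_*\calO_Y(-H)$ is non-zero and $X$ is affine, so this sheaf has a non-zero section. Thus $-H$ is linearly equivalent to an effective divisor $\Delta$. Fix an integer $n>\ord_C(\Delta)$.

By~(\ref{nef}), the divisor $nK_Y-\Delta$ has positive degree on every curve contracted by $\pi$, so it is ample on the fibres of $\pi$. A divisor which is ample on the fibres of a proper morphism is relatively ample \cite[4.7.1]{EGA}. As $X$ is affine, $l(nK_Y-\Delta)$ is therefore globally generated for some $l\geq 1$. Take a section of it which does not vanish identically on $C$. Viewed as a section of $lnK_Y$, it has order $l\ord_C(\Delta)<ln$ along $C$.
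\end{proof}

\subsection{Expansions along a wedge}\label{expansions}
Let $C$ be any component of $\pi^{-1}(\Sigma)$ and let $\alpha$ be a wedge over $K$ centred at $\gamma_C$. Put $S=K[[t,s]]$ and let $Q$ be its fraction field. Since $\alpha^*g$ is not divisible by $s$, the homomorphism $\alpha^*:R\to S$ extends to a homomorphism from $R_g$ to the localization $S_{(s)}$. Its restriction to $B$ reduces modulo $s$ to $\tilde\gamma_C^*$, which is injective. So the non-zero elements of $B$ become units, and we get inclusions
$$F\subset S_{(s)}\subset K((t))[[s]].$$
We write the elements of the last ring as $f=\sum_{i\geq 0}f_is^i$, with $f_i\in K((t))$. Then
\begin{equation}\label{initial}
f_0=\tilde\gamma_C^*f\in K[[t]]\qquad\text{for all }f\in\calO_{Y,\eta_C}.
\end{equation}
In order to lift $\alpha$ it is enough to prove that $B\subset S$.

\subsection{Evaluating forms on derivations}
Derivations $\delta_1,\delta_2$ of $S$ extend uniquely to $Q$, and so give derivations $F\to Q$. We can evaluate on them a rational $m$-canonical form $\omega=h\,(du\wedge dv)^{\otimes m}$, where $h,u,v\in F$:
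$$\omega(\delta_1,\delta_2):=h\,(\delta_1u\,\delta_2v-\delta_2u\,\delta_1v)^m\in Q.$$
By the chain rule, the result does not depend on how $\omega$ is written.

\begin{lema}\label{regular}
If $\omega$ is regular on $Y$, then $\omega(\delta_1,\delta_2)\in S$.
\end{lema}
\begin{proof}
Let $\pp$ be a prime ideal of height one of $S$. Since $\pi$ is proper, the morphism $\Spec Q\to\Spec F\to Y$ extends to the spectrum of the discrete valuation ring $S_\pp$. In other words, $\calO_{Y,z}\subset S_\pp$ for some point $z\in Y$. Since $Y$ is smooth and $\omega$ is regular at $z$, we can take $h,u,v$ in $\calO_{Y,z}$. Both derivations preserve $S_\pp$, so $\omega(\delta_1,\delta_2)\in S_\pp$. Finally, the factorial ring $S$ is the intersection of the rings $S_\pp$.
\end{proof}

\subsection{The differential equation}

\begin{prop}\label{lifting}
If the component $C$ is a curve, then every wedge centred at $\gamma_C$ lifts.
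\end{prop}
\begin{proof}
We keep the notation of paragraph~\ref{expansions}. Let $x$ be a uniformizer of $\calO_{Y,\eta_C}$, and let $y\in\calO_{Y,\eta_C}$ have non-constant restriction to $C$. Since the characteristic is $0$, the form $dx\wedge dy$ generates the canonical sheaf at $\eta_C$. So the form of Lemma~\ref{form} can be written as
$$\omega=h\,(dx\wedge dy)^{\otimes m},\qquad h\in\calO_{Y,\eta_C},\quad\ord_C(h)<m.$$
By~(\ref{order}) and~(\ref{initial}) we have
$$x_0=bt+O(t^2),\qquad y_0=c+O(t),\qquad\ord_t(h_0)<m,$$
with $b\neq 0$. The element $c\in K$ is the image of $y|_C$, so it is transcendental over $k$. Choose a derivation $D$ of $K$ with $Dc=1$, and let it act coefficientwise on $K((t))[[s]]$. The derivations $\partial_t$, $\partial_s$ and $D$ of this ring preserve $S$. Moreover, $\partial_t$ and $D$ commute with setting $s=0$.

Consider the Jacobian $\theta=\partial_tx\,Dy-Dx\,\partial_ty$. Since $Dx_0=O(t)$ and $Dy_0=1+O(t)$, we have $\theta_0=b+O(t)$. The element
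$$W:=\omega(\partial_t,D)=h\,\theta^m$$
belongs to $S$ by Lemma~\ref{regular}, and $W_0=h_0\theta_0^m$ has order less than $m$ in $t$. Consequently
\begin{equation}\label{powerfree}
W\text{ is not divisible by the $m$-th power of a non-unit of }S.
\end{equation}

As $\theta\neq 0$, there are $\lambda,\mu\in Q$ such that
\begin{equation}\label{pde}
\partial_sf=\lambda\,\partial_tf+\mu\,Df
\end{equation}
holds for $f=x$ and $f=y$. Both sides are derivations in $f$, and $F$ is algebraic over $k(x,y)$, so~(\ref{pde}) holds for all $f\in F$. Cramer's rule and Lemma~\ref{regular} give
$$\lambda^mW=\omega(\partial_s,D)\in S,\qquad\mu^mW=\omega(\partial_t,\partial_s)\in S.$$
Write $\lambda$ and $\mu$ as fractions in lowest terms over the factorial ring $S$. The $m$-th power of each denominator divides $W$, so the denominators are units by~(\ref{powerfree}). Thus $\lambda,\mu\in S$.

Now let $f\in B$. Comparing the coefficients of $s^n$ in~(\ref{pde}) we find
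$$(n+1)f_{n+1}=\sum_{i=0}^n\bigl(\lambda_{n-i}\,\partial_tf_i+\mu_{n-i}\,Df_i\bigr).$$
The ring $K[[t]]$ contains $f_0$ and all the $\lambda_i$ and $\mu_i$, and it is preserved by $\partial_t$ and $D$. Since $n+1$ is invertible, induction shows that it contains every $f_n$. Hence $B\subset S$, and the wedge lifts.
\end{proof}

The strict inequality in Lemma~\ref{form} cannot be relaxed. Take the blow-up $(u,v)=(x,xy)$ of the plane, the form $\omega=du\wedge dv=x\,dx\wedge dy$, and the wedge $(u,v)=(t,ct+s)$ over $k(c)$. Its special arc meets the exceptional curve transversely at the generic point. Here $W=t$ and $\mu=1/t$, and the wedge does not lift, because $y=c+s/t$.

\section{Bijectivity of the Nash map for normal surfaces}

\begin{theo}\label{normal}
The Nash map of a normal surface over $k$ is bijective.
\end{theo}
\begin{proof}
If $X$ is normal, every component $C$ of $\pi^{-1}(\Sigma)$ is a curve, by Zariski's Main Theorem. Propositions~\ref{lifting} and~\ref{selection} show that there are no adjacencies. By paragraph~\ref{nashmap}, the Nash map is bijective.
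\end{proof}

\section{The non-normal case}

Sections~\ref{sec:wedges} and~\ref{sec:forms} assume neither that $X$ is normal nor that $C$ is contracted by $\pi$. So, for any surface, they exclude the adjacencies $N_C\subset N_{C'}$ in which $C$ is a curve. It remains to treat an isolated point $C=\{z\}$ of $\pi^{-1}(\Sigma)$.

Let $\alpha$ be a wedge centred at $\gamma_C$, with the notation of paragraph~\ref{expansions}. Let $\overline R$ be the integral closure in $F$ of the image of $R$. Since $S$ is integrally closed, $\overline R\subset S$. The point $z$ is isolated in its fibre, so by Zariski's Main Theorem $\calO_{Y,z}$ is obtained from $\overline R$ by inverting the elements which do not vanish at $z$. By~(\ref{order}) and~(\ref{initial}) these elements have non-zero constant term in $S$, so they are units of $S$. Therefore $B\subset\calO_{Y,z}\subset S$, and $\alpha$ lifts.

By Proposition~\ref{selection} there is no adjacency $N_C\subset N_{C'}$ in this case either. In view of paragraph~\ref{nashmap}, this proves the Main Theorem.\qed

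\end{document}
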